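\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\C{\mathbb{C}}
\def\A{\mathbb{A}}
\def\m{\mathfrak{m}}
\def\p{\mathfrak{p}}
\def\e{\mathbf{e}}
\def\bW{\overline{W}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\title{A Local-Global Principle for Domes Over Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kenyon's problem asks which closed polygons with unit edges in $\R^3$ bound a dome, that is, a surface made of unit equilateral triangles. We solve this problem up to torsion for polygons with algebraic vertices: some positive multiple of the polygon bounds an oriented dome if and only if the polygon satisfies an explicit local condition at every prime. We also prove that every such polygon bounds an oriented dome after dilation by a suitable integer.
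\end{abstract}

\maketitle

\section{Introduction}

An \emph{integral curve} is a closed polygon $\gamma=[p_1\dots p_n]$ in $\R^3$ whose edges $u_j=p_{j+1}-p_j$ have length one. A \emph{dome} over $\gamma$ is a compact surface with boundary $\gamma$, glued from unit equilateral triangles along their edges. Self-intersections of any kind are allowed. If there is a dome over $\gamma$, we say that $\gamma$ \emph{can be domed}.

Around 2005, Kenyon asked whether all integral curves can be domed \cite{Ken}. Glazyrin and Pak showed that the answer is no: if the unit rhombus $\rho(a,b)$ with diagonals $a,b$ can be domed, then $a$ and $b$ are algebraically dependent \cite{GP}. They also proved that the curves which can be domed are dense and include the regular polygons. Anan'in and Korshunov found a symplectic obstruction for oriented domes \cite{AK}. Miranda extended it to cobordisms, and showed that every integral curve is cobordant to a finite union of rhombi \cite{Mir}.

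These obstructions apply to generic or transcendental curves. They say nothing about an \emph{algebraic} curve, by which we mean one in which all distances between vertices are algebraic numbers. Glazyrin and Pak expected that very few algebraic curves can be domed, and left their characterization open \cite[\S5]{GP}.

\begin{question}\label{q}
Which algebraic integral curves can be domed?
\end{question}

We use the usual homological form of the problem. In the simplicial complex formed by all points, unit segments and unit triangles of $\R^3$, an oriented dome over $\gamma$ corresponds to an integer $2$-chain with boundary $\gamma$. An arbitrary dome corresponds to a chain modulo $2$. An oriented dome over the \emph{multiple} $k\gamma$ is one whose boundary runs $k$ times around $\gamma$.

A \emph{frame} is a non-archimedean absolute value $|\cdot|$ on $\C$, together with linear coordinates $(x,y,z)$ on $\C^3$ in which the Euclidean form $p\cdot p$ equals $x^2+yz$. A frame determines the groups
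\[
\m=\{c\in\C: |c|<1\},\qquad \Lambda=\{(x,y,z): x\in\Z+\m,\ |y|\le1,\ |z|<1\}.
\]
We call $\gamma$ \emph{balanced} if, in every frame, the edges with $|y|>|z|$ close up modulo $\Lambda$:
\begin{equation}\label{eq:bal}
\sum_{j\,:\,|y(u_j)|>|z(u_j)|}\bigl([p_{j+1}]-[p_j]\bigr)=0\quad\text{in }\Z[\C^3/\Lambda].
\end{equation}
For an algebraic curve this is a finite check, see \S\ref{sub-dec}. Our main result answers Question~\ref{q} up to torsion.

\begin{theorem}\label{thm:main}
Let $\gamma$ be an algebraic integral curve. There is an oriented dome over $k\gamma$ for some $k\ge1$ if and only if $\gamma$ is balanced.
\end{theorem}

For instance, $\gamma$ is balanced whenever all distances between its vertices are algebraic integers. We do not prove that one can take $k=1$, see \S\ref{sub-tor}. For rhombi the criterion becomes a congruence.

\begin{corollary}\label{cor:rh}
Let $a,b>0$ be algebraic. Some multiple of $\rho(a,b)$ has an oriented dome if and only if, for every non-archimedean absolute value,
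\begin{equation}\label{eq:rh}
|b|>1\ \Longrightarrow\ a\in\Z+\m,\qquad\text{and}\qquad |a|>1\ \Longrightarrow\ b\in\Z+\m .
\end{equation}
If \eqref{eq:rh} fails, then $\rho(a,b)$ has no dome, orientable or not.
\end{corollary}

Thus for an odd prime $\ell$, a multiple of $\rho(\sqrt2,1/\sqrt\ell)$ has an oriented dome exactly when $\ell\equiv\pm1 \pmod 8$. Our second theorem shows that if the triangles may be made smaller, then there is no obstruction at all, and no multiple is needed.

\begin{theorem}\label{thm:dil}
For every algebraic integral curve $\gamma$ there is an integer $N\ge 1$ such that $\gamma$ bounds an oriented surface made of equilateral triangles of side $1/N$. Equivalently, the dilate of $\gamma$ by $N$ has an oriented dome.
\end{theorem}

The integer $N$ cannot be bounded, even for rhombi, and the hypothesis of algebraicity cannot be dropped. See the end of Section~2.

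Valuations entered this subject through the bellows conjecture \cite{CSW}, and they are the main tool for the negative results of \cite{GP}. Our obstruction is a $p$-adic relative of the coloring argument by which Gallet, Grasegger, Legersk\'y and Schicho find zero-sum cycles in flexible polyhedra \cite{GGLS}. Most of the paper is devoted to the converse. We regard the homology of the complex of unit triangles as a module over the group of translations, and localize it at each character of this group. At the trivial character we need an analogue of Gleason's theorem \cite{Gle} for equilateral triples of unit vectors. At any other character, we show that a nonzero class comes from a single edge of a single Bruhat--Tits tree.

\subsection*{Outline of the paper}
Section~2 is elementary and gives the obstruction. Section~3 proves the Gleason-type theorem. We deduce Theorem~\ref{thm:dil} from it in Section~4, and complete the proof of Theorem~\ref{thm:main} in Section~5. Section~6 contains final remarks.

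\subsection*{Notation}
Let $F$ be the field of real algebraic numbers, let $V=F^3$ with standard basis $\e_1,\e_2,\e_3$, and let $S\subset V$ be the set of unit vectors. After a rigid motion, an algebraic curve has its vertices in $V$. The \emph{level} of two vectors is $\langle p,q\rangle=2\,p\cdot q$. We use two simple facts. First, every vector in a plane of $V$ is a sum of unit vectors of that plane. Second, if $u,v\in S$ have level $t_1+t_2$ and
\begin{equation}\label{eq:hex}
t_1^2+t_1t_2+t_2^2\le3,
\end{equation}
then $v=v_1+v_2$ with $v_j\in S$ and $\langle u,v_j\rangle=t_j$.

For a finite place $\nu$ of a number field $K$, we write $K_\nu$, $O_\nu$, $\pi_\nu$ for the completion, its integers and a uniformizer. We also use Weil's bounds \cite{Wei,MM}. For a nontrivial additive character $\psi$ of $\mathbb F_q$, and a rational function $\varphi$ of bounded degree with a simple pole, $\sum_\tau\psi(\varphi(\tau))=O(\sqrt q)$. For $\varphi=a\tau+b/\tau$ with $ab\neq0$, the sum is at most $2\sqrt q$ in absolute value.

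\section{Every curve with an oriented dome is balanced}

Fix a frame. Call a vector \emph{steep} if $|y|>\max(1,|z|)$, and let $L$ be the group of vectors with $|x|\le1$, $|y|\le1$, $|z|<1$. On $L$ we have $p\cdot p\equiv x^2 \pmod \m$. So a real vector of $L$ lies in $\Lambda$ exactly when its length lies in $\Z+\m$. A unit vector with $|y|>|z|$ is either steep or in $\Lambda$, so it suffices to sum over the steep edges in \eqref{eq:bal}.

\begin{lemma}\label{lem:steep}
Suppose that $p\cdot p$, $p'\cdot p'$ and $\langle p,p'\rangle$ have absolute value at most $1$. If $p$ is steep, then $p'$ is steep or lies in $L$.
\end{lemma}

\begin{proof}
We have $|x|^2\le\max(1,|yz|)<|y|^2$. The identity
\[
(xy'-x'y)^2=y^2(p'\cdot p')+y'^2(p\cdot p)-yy'\langle p,p'\rangle
\]
gives $|x'y|\le\max(|xy'|,|y|,|y'|)$. If $|y'|>1$, then $|x'|<|y'|$. Hence $|y'z'|<|y'|^2$, and $p'$ is steep. If $|y'|\le1$, then $|x'|\le1$. Hence $yz'=\langle p,p'\rangle-2xx'-y'z$ has absolute value less than $|y|$, and $p'\in L$.
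\end{proof}

\begin{lemma}\label{lem:nec}
Let $\gamma$ be any integral curve. If some $k\gamma$ has an oriented dome, then $\gamma$ is balanced. If $\gamma$ has any dome, then \eqref{eq:bal} holds modulo $2$.
\end{lemma}

\begin{proof}
To the unit segment from $p$ to $q$, assign $[q]-[p]\in\Z[\C^3/\Lambda]$ if $q-p$ is steep, and $0$ otherwise. If a unit triangle has a steep edge, then by Lemma~\ref{lem:steep} each of its edges is steep or in $\Lambda$. So each edge is assigned its own boundary, and the three values add up to zero. We have defined a cocycle with values in a free abelian group, and its value on $\gamma$ is the sum in \eqref{eq:bal}.
\end{proof}

\begin{lemma}\label{lem:rh}
If \eqref{eq:rh} holds, then $\rho(a,b)$ is balanced. If for some absolute value $|b|>1$, $|N|=1$ and $Na\notin\Z+\m$, then the dilate of $\rho(a,b)$ by $N$ violates \eqref{eq:bal}, even modulo $2$.
\end{lemma}

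\begin{proof}
Let $p,q$ be the endpoints of the diagonal of length $a$. They divide the rhombus into two paths.

Assume \eqref{eq:rh} and fix a frame. By symmetry we may assume $|a|\le1$. Call an edge \emph{flat} if it is neither steep nor in $\Lambda$. Condition \eqref{eq:bal} is automatic unless there is both a steep edge and a flat edge, so suppose there is. The levels between edges lie in $\Z[a^2,b^2]$, so $|b|>1$ by Lemma~\ref{lem:steep}, and hence $a\in\Z+\m$. The vector $q-p$ has level $\pm a^2$ with every edge. By Lemma~\ref{lem:steep} it is steep or in $L$, and the flat edge shows that it is not steep. Thus $q-p\in\Lambda$. The two edges of either path have level $a^2-2$, so one path has no flat edge and the other has no steep edge. The sum in \eqref{eq:bal} is therefore $\pm([q]-[p])=0$.

For the second claim, let $u,u'$ be the edges leaving $p$, so $\langle u,u'\rangle=2-b^2$. By Witt's theorem there are coordinates with $u=(1,b,0)$ and $u'=(1,0,-b)$. Then $u$ is steep and $u'$ is not. None of $Nu$, $Nu'$, $N(q-p)$ lies in $\Lambda$. So in the dilate, the corner $Np$ has coefficient $\pm1$ in \eqref{eq:bal}.
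\end{proof}

Corollary~\ref{cor:rh} now follows from Theorem~\ref{thm:main} and Lemmas~\ref{lem:nec} and~\ref{lem:rh}. The lemmas also show that for $\rho(\sqrt2,1/\sqrt\ell)$ with $\ell\equiv\pm3\pmod 8$ prime, the integer $N$ in Theorem~\ref{thm:dil} must be divisible by $\ell$. Finally, if $a$ is an algebraic irrational and $b$ is transcendental, then no dilate of $\rho(a,b)$ can be domed: use an absolute value that is trivial on $\overline\Q$ and has $|b|>1$.

\section{Additive functions on the sphere}

Let $W$ be the $\Q$-vector space with a generator $[u]$ for each $u\in S$, and relations
\[
[-u]=-[u],\qquad [u]+[v]+[w]=0\quad\text{if }u+v+w=0 .
\]

\begin{theorem}\label{thm:gl}
The map $\pi:W\to V$, $[u]\mapsto u$, is an isomorphism.
\end{theorem}

In other words, an odd function $S\to\Q$ that sums to zero on equilateral triples extends to an additive function on $V$. Surjectivity of $\pi$ is clear. For injectivity, we first study the rotations about one axis.

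The group $O(3,F)$ acts on $W$. Let $T$ be the group of rotations about $\e_3$, and let $R=\Q[T]$. Let $\omega$, $g=\omega^2$ and $\iota=\omega^3$ be the rotations by $60^\circ$, $120^\circ$ and $180^\circ$. Let $r_j$ be the reflection in $\e_j^\perp$, so that $r_3=-\iota$ on $W$. Let $P\subset W$ be spanned by the horizontal unit vectors, and put $\bW=W/P$. On $P$ we have $r_3=1$ and $\omega^2-\omega+1=0$.

In this section, the level of a single vector means its level with $\e_3$. The $R$-module $W$ is generated by the elements
\[
f_t=\bigl[(\sqrt{1-t^2/4},\,0,\,t/2)\bigr],\qquad |t|\le2 .
\]
We have $Rf_{-t}=Rf_t$, and $f_{t_1+t_2}\in Rf_{t_1}+Rf_{t_2}$ under condition \eqref{eq:hex}. In particular the $f_t$ with $|t|\le1$ already generate. A rotation $\xi\in T$ by an angle $\theta$ moves a unit vector of level $t$ by distance one exactly when $\cot^2(\theta/2)=3-t^2$. Hence
\begin{equation}\label{eq:chord}
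(\xi-1)f_t\in Tf_0\subset P\qquad\text{if }\cot^2(\theta/2)=3-t^2 .
\end{equation}

For a maximal ideal $\p\subset R$, call $\xi\in T$ \emph{trivial} at $\p$ if $\xi-1\in\p$. The trivial rotations form a subgroup. A trivial rotation of finite order acts as the identity on the localization $\bW_\p$.

\begin{lemma}\label{lem:dich}
Suppose $g$ is not trivial at $\p$. Let $c,s\in F$ satisfy $c^2+s^2=1$, and put
\[
t_1=\frac{2\sqrt3\,c}{1+c^2},\qquad t_2=\frac{2\sqrt3\,s}{1+s^2}.
\]
Then $f_{t_1}=0$ or $f_{t_2}=0$ in $\bW_\p$.
\end{lemma}

\begin{proof}
Define $\cot(\theta_1/2)=\sqrt3\,s^2/(1+c^2)$ and $\cot(\theta_2/2)=\sqrt3\,c^2/(1+s^2)$. Then $\cot^2(\theta_j/2)=3-t_j^2$, and the addition formula gives $\cot((\theta_1+\theta_2)/2)=-1/\sqrt3$. So the two rotations have product $g^2$, and one of them is not trivial. Apply \eqref{eq:chord}.
\end{proof}

The next lemma extracts a valuation from such an alternative. A \emph{character} here is a homomorphism to $\Q/\Z$. Characters separate the points of any abelian group.

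\begin{lemma}\label{lem:place}
Let $\varphi_1,\varphi_2\in F(\tau)$, and suppose each has a simple pole in $\overline\Q$ at which the other is finite. Let $H$ be a proper subgroup of $F$ such that $\varphi_1(\tau)\in H$ or $\varphi_2(\tau)\in H$ for all $\tau\in F$ in some open interval. Then there are a prime $\ell$ and an $\ell$-adic absolute value on $F$ such that every character of $F/H$ is $\ell$-primary and is continuous on each number field $K\subset F$. In particular, $H$ is not a $\Q$-subspace.
\end{lemma}

\begin{proof}
An $\ell$-primary character $\lambda$ of $F$ is $\Z_{(\ell)}$-linear and has finite image on the ring of integers of $K$. So it extends continuously to $K\otimes\Q_\ell$, and $\lambda|_K=\sum_{\nu\mid\ell}\lambda_\nu$ with $\lambda_\nu$ a continuous character of $K_\nu$.

Let $\lambda$ be a finite sum of primary characters of $F/H$, and suppose two components $\lambda_\nu$ and $\lambda_{\nu'}$ are nonzero. This persists when $K$ is enlarged. So we may assume that $K$ contains the coefficients of the $\varphi_j$, and that $K_\nu$ and $K_{\nu'}$ contain the poles. Near its pole in $K_\nu$, the function $\varphi_1$ takes all large values, so $\lambda_\nu(\varphi_1)$ is not constant, while $\lambda_\nu(\varphi_2)$ is constant. At $\nu'$ we argue with the roles exchanged. Weak approximation now gives $\tau\in K$ in the interval with $\lambda(\varphi_1(\tau))\ne0$ and $\lambda(\varphi_2(\tau))\neq0$, a contradiction.

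Hence each such $\lambda$ has at most one nonzero component. Taking sums of two characters, we see that the place is the same for all $\lambda$. These places are compatible as $K$ grows, so they define the absolute value. For the last claim, a nonzero $\Q$-vector space has nonzero primary characters for every prime.
\end{proof}

We do not yet know that the levels $t$ with $f_t=0$ form a $\Q$-subspace. This will follow from one special case.

\begin{lemma}\label{lem:seed}
If $\iota$ is trivial at $\p$ and $g$ is not, then $f_{\sqrt3}=0$ in $\bW_\p$.
\end{lemma}

\begin{proof}
We work in $\bW_\p$. Let $H$ be the group generated by the $t\in[-1,1]$ with $f_t=0$. A sum of such numbers that lies in $[-1,1]$ can be ordered so that all partial sums lie in $[-1,1]$, and then \eqref{eq:hex} holds at each step. So for $|t|\le1$ we have $f_t=0$ if and only if $t\in H$. The class $f_2=[\e_3]$ is fixed by $g$, so it vanishes. Since $(1+\iota)f_1=f_2$, we get $1\in H$. Splitting off a vector of level $\pm1$ extends the equivalence to $|t|\le2$.

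We must show that $\sqrt3\in H$, and may assume $H\ne F$. Parametrize the circle rationally, and apply Lemmas~\ref{lem:dich} and~\ref{lem:place}. We obtain a prime $\ell$ and an absolute value on $F$. Let $\lambda$ be a character of $F/H$. Let $K\subset F$ be a large number field, with completion $K_\nu\ni i,\sqrt2,\sqrt3$. By continuity, $\lambda(t_1)=0$ or $\lambda(t_2)=0$ at every $K_\nu$-point of the circle where $t_1,t_2$ are finite.

\smallskip
\emph{Step 1: $H$ contains the disc $D=\{|t|<|\sqrt{32/3}|\}$.} For $0<|y|<1$ put $c=i\sqrt{1-24y}$ and $s=\sqrt2\sqrt{1-12y}$. The binomial series gives
\[
t_1=\frac{i}{4\sqrt3\,\alpha(y)},\qquad t_2=\sqrt{8/3}\,\bigl(1+2\beta(y)\bigr),\qquad \alpha,\beta\in y+y^2\Z[[y]].
\]
Both $\alpha$ and $\beta$ are isometries of the open unit disc onto itself. So $t_1$ runs over all elements with $|t_1|>|4\sqrt3|^{-1}$, and $t_2$ runs over the punctured disc $\sqrt{8/3}+(D\setminus0)$. Changing $t_1$ by a nonzero $\varepsilon\in D$ preserves $|t_1|$, and changes $t_2$ by an element of absolute value $|\sqrt2/3|\,|\varepsilon|/|t_1|^2<|\varepsilon|$.

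Suppose $\lambda$ is nonzero on $D\cap K_\nu$. Choose a point with $\lambda(t_2)\ne0$, and choose $\varepsilon\in D$ of least absolute value with $\lambda(\varepsilon)\neq0$. Replacing $t_1$ by $t_1+\varepsilon$ if necessary, we get $\lambda(t_1)\ne0$ without changing $\lambda(t_2)$. This contradiction proves Step~1.

\smallskip
\emph{Step 2: odd $\ell$.} If $\ell=3$, then $\sqrt3\in D$. Let $\ell\ge5$, so that $D$ is the open unit disc. If $\lambda(\sqrt3)\ne0$, then $\lambda$ induces a nontrivial character of the residue field $\mathbb F_q$ of $K_\nu$, and we may take $q$ as large as we like. The reductions of $t_1$ and $t_2$ have simple poles. By Weil's bound, each $\lambda(t_j)$ vanishes on a proportion $1/\ell+O(q^{-1/2})$ of the $\mathbb F_q$-points of the circle. Lifting a point where neither vanishes gives a contradiction.

\smallskip
\emph{Step 3: $\ell=2$ is impossible.} Write $\operatorname{val}$ for the valuation with $\operatorname{val}(2)=1$. By Step~1, there is $y\notin H$ such that $H$ contains all elements of valuation at least $\operatorname{val}(y)+\frac12$. Adding to $y$ a rational number of large valuation, we may assume that $t=2+y$ lies in $(0,1)$. Then $t\notin H$ and $2t\in H$. Put $t'=\sqrt{(8+t^2)/3}$. We have
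\[
(t'+t)(t'-t)=-\tfrac23\,y(y+4),\qquad (t'+t)-(t'-t)=2y+4 .
\]
If $\operatorname{val}(y)\le2$, the product has valuation at least $2\operatorname{val}(y)+1$. If $\operatorname{val}(y)>2$, the product has valuation $\operatorname{val}(y)+3$, and one factor has valuation at most $2$. In both cases one of $t'\pm t$ has valuation at least $\operatorname{val}(y)+\frac12$. Hence $t'\notin H$.

Let $\xi$ be a rotation with $\cot^2(\theta/2)=3-t'^2=(1-t^2)/3$. By \eqref{eq:chord}, $\xi-1\in\p$. On the other hand, $\xi$ moves a unit vector of level $t$ by distance $\sqrt3$. So $(1+\xi)f_t$ is the class of a unit vector of level $2t$, which vanishes. Since $f_t\ne0$ we get $\xi+1\in\p$, and so $2\in\p$, which is absurd.
\end{proof}

\begin{lemma}\label{lem:div}
In $\bW$ we have $Rf_{t/n}=Rf_t$ for all $|t|\le\sqrt3$ and all integers $n\ge1$.
\end{lemma}

\begin{proof}
Put $[qu]=q[u]$ for $q\in\Q$. Call a polygon with rational sides \emph{null} if the classes of its edges add up to zero in $W$. For a triangle, this depends only on the ratios of the sides. We claim that the triangle $(n,n,1)$ is null.

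Let $m=(1+\iota)f_{\sqrt3}$. The element $(g-1)m$ vanishes in every $\bW_\p$. This is clear if $g$ is trivial or $\iota$ is not, and the remaining case is Lemma~\ref{lem:seed}. So $(g-1)m\in P$. As $r_3m=-m$, we get $gm=m$, and thus $\omega m=m$. Also $(1-\iota)f_{\sqrt3}=f_0$, so $2f_{\sqrt3}=m+f_0$. Applying $\omega-\omega^2$ gives
\[
2\omega f_{\sqrt3}-2\omega^2f_{\sqrt3}=f_0 .
\]
This says that $(2,2,1)$ is null.

The induction follows \cite[Prop.~5.3]{GP}. If all faces of a pyramid but one are null, then so is the last. Suppose $(k,k,1)$ is null, where $k\ge2$. The trapezoid $(1,k,1,k+1)$ is a difference of two equilateral triangles, so it is null. The pyramid over it with lateral edges $k$ shows that $(k,k,k+1)$ is null. The pyramid over $(k+1,k+1,k)$ with lateral edges $k$ shows that this base is null. The pyramid over $(k,k,1)$ with lateral edges $k+1$ then shows that $(k+1,k+1,1)$ is null. In each case the lateral edges exceed the circumradius of the base, so the pyramid exists. This proves the claim.

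Now let $w\in S$ have level $t$. Its horizontal part has length at least $\frac12$, so there is a horizontal $v\in S$ such that $v+w/n\in S$. By the claim, $[v+w/n]=[w]/n$ in $\bW$.
\end{proof}

\begin{lemma}\label{lem:key}
The subspace of $W$ fixed by $r_3$ is $P$, and $\omega$ fixes every $m\in W$ with $r_3m=-m$. The same holds for every other axis.
\end{lemma}

\begin{proof}
Fix $\p$. Let $H$ be the set of $t\in F$ with $f_{t/n}=0$ in $\bW_\p$ for all large $n$. By Lemma~\ref{lem:div}, $H$ is a $\Q$-subspace, and for $|t|\le\sqrt3$ we have $t\in H$ if and only if $f_t=0$. If $H=F$, then $\bW_\p=0$.

If $g$ is not trivial at $\p$, then $H=F$ by Lemmas~\ref{lem:dich} and~\ref{lem:place}. Therefore $(g-1)W\subset P$. If $r_3m=-m$, it follows that $gm=m$. Also $\iota m=m$, so $\omega m=m$. By symmetry this holds for every axis.

Next suppose $\iota$ is not trivial at $\p$. For $0<h<1$, let
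\[
v=(h\cos\psi,\ \sqrt{1-h^2},\ h\sin\psi),\qquad \sigma(h,\psi)=[v]-[r_2v]=(\zeta-\zeta^{-1})f_{2h\sin\psi},
\]
where $\zeta\in T$ is the azimuth of $v$. By the previous paragraph applied to the axis $\e_2$, we have $\sigma(h,\psi+60^\circ)=\sigma(h,\psi)$.

Let $h$ be small, and let $\zeta$ be the azimuth for $(h,30^\circ)$. The element $\sigma(h,90^\circ)$ is a unit multiple of $f_{2h}$ in $\bW_\p$. It equals $\sigma(h,30^\circ)$, so Lemma~\ref{lem:div} gives $f_h\in(\zeta^2-1)R_\p f_h$. If $\zeta^2$ is trivial, this forces $h\in H$. If $\zeta^2$ is not trivial, put $h'=\sqrt3h/\sqrt{1+2h^2}$. The azimuth for $(h',60^\circ)$ is again $\zeta$, and $\sigma(h',60^\circ)=\sigma(h',0)\in P$. So in this case $\sqrt3h'\in H$. Substituting $h=2\tau/(2-\tau^2)$, we find that for all small $\tau>0$,
\[
\frac{2\tau}{2-\tau^2}\in H\qquad\text{or}\qquad\frac{6\tau}{2+\tau^2}\in H .
\]
Lemma~\ref{lem:place} gives $H=F$. Therefore $(\iota-1)W\subset P$. If $r_3m=m$, then $\iota m=-m$, so $m\in P$.
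\end{proof}

The next lemma reconstructs the field $F$ inside $P$. Its last step is a simple case of the rigidity of abstract homomorphisms between linear groups, see \cite{BT}.

\begin{lemma}\label{lem:plane}
The map $\pi$ is injective on $P$.
\end{lemma}

\begin{proof}
Let $A$ be the image of $R$ in $\operatorname{End}(P)$, so that $a\mapsto af_0$ identifies $A$ with $P$. The reflection $r_2$ induces the involution $\xi\mapsto\xi^{-1}$ of $A$. Let $A_0$ be its fixed ring, and let $i\in A$ be the quarter turn. Then $A=A_0\oplus iA_0$ and $i^2=-1$. Write the rotation by $\phi$ as $C_\phi+iS_\phi$ with $C_\phi,S_\phi\in A_0$.

Let $E=(1+r_3)/2$, a projection of $W$ onto $P$, and write $Ef_t=m_tf_0$ with $m_t\in A_0$. Apply $E$ to \eqref{eq:chord}. We see that $m_t$ is a unit for $|t|\le\sqrt3$, and that $\xi-1$ is a unit whenever $\xi$ has angle between $60^\circ$ and $180^\circ$. Every $\xi\ne1$ has a power of this kind, so $\xi-1$ is a unit for all $\xi\neq1$. Hence $S_\phi$ is a unit unless $\sin\phi=0$, and $C_\phi$ is a unit unless $\cos\phi=0$. Define
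\[
\Theta:\mathbb P^1(F)\to\mathbb P^1(A_0),\qquad [\cos\phi:\sin\phi]\mapsto[C_\phi:S_\phi].
\]
Let $\mathcal G$ be the group of $M\in GL_2(F)$ such that $\Theta M=M'\Theta$ for some $M'\in GL_2(A_0)$. It contains the scalars and the rotations.

Let $\omega_1$ be the rotation by $60^\circ$ about $\e_1$. On $A_0f_0$ we have $r_1=-1$, so $\omega_1=1$ there by Lemma~\ref{lem:key}. On $iA_0f_0$ we have $r_1=1$, so by the same lemma $E\omega_1=(\omega_1+\omega_1^{-1})/2=1/2$ there. Now $\omega_1$ takes $(\cos\phi,\sin\phi,0)$ to a vector of level $t=\sqrt3\sin\phi$ whose azimuth $\phi'$ satisfies $\tan\phi'=\frac12\tan\phi$. Applying $E$ to its class gives
\[
C_\phi+\tfrac i2S_\phi=m_t\,(C_{\phi'}+iS_{\phi'}).
\]
Thus $d=\operatorname{diag}(1,\frac12)\in\mathcal G$. As $k$ runs over the rotations, the ratio of the singular values of $dkd$ takes every value in $[1,4]\cap F$. It follows that $\mathcal G$ contains all positive diagonal matrices, and hence all matrices of positive determinant.

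In the coordinate $\tan\phi$, the map $\Theta$ sends $F$ to $A_0$, is odd, and fixes $0$, $1$ and $\infty$. If $M\in\mathcal G$ fixes $\infty$, then so does $M'$, so $M'$ is affine. Taking $M$ to be a scaling gives $\Theta(ab)=\Theta(a)\Theta(b)$. Taking $M$ to be a translation gives $\Theta(a+1)=\Theta(a)+1$. So $\Theta:F\to A_0$ is a ring homomorphism. The rotation by $2\phi$ equals $(1+i\Theta(\tan\phi))/(1-i\Theta(\tan\phi))$, so $A=\Theta(F)+i\Theta(F)$. Finally, $\pi$ sends $(\Theta(a)+i\Theta(b))f_0$ to $(a,b,0)$.
\end{proof}

The remaining step is a version of Jessen's argument relating Dehn invariants to derivations \cite{Jes}.

\begin{proof}[Proof of Theorem \ref{thm:gl}]
Let $B=\ker\pi$. By Lemmas~\ref{lem:key} and~\ref{lem:plane}, no nonzero element of $B$ is fixed by a reflection. So reflections act on $B$ as $-1$, and $SO(3,F)$ acts trivially. Let $W_j$ be the subspace on which $r_j=-1$ and the other two coordinate reflections act as $1$. Then $W_1\oplus W_2=P$, so $\pi$ maps $W_1\oplus W_2\oplus W_3$ isomorphically onto $V$. Let $s:V\to W$ be the inverse map.

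Make $Y=\operatorname{Hom}_\Q(F,B)$ an $F$-vector space by $(a\eta)(b)=\eta(ab)$. For $M\in SO(3,F)$, define $c_M\in Y^3$ by
\[
Ms(p)-s(Mp)=\sum_jc_{M,j}(p\cdot\e_j).
\]
Then $c_{MM'}=M'^{-1}c_M+c_{M'}$. Regard $F\oplus Y$ as a ring with $Y^2=0$. The cocycle identity says that $\widetilde M=M(1+c_M\times)$ defines a homomorphism to $SO(3,F\oplus Y)$, where $\times$ is the cross product.

The rotation $R_j(\theta)$ about $\e_j$ commutes with $s$ on $\e_j^\perp$, so $c_{R_j(\theta)}=\eta(\theta)\e_j$. Here $\eta$ is additive in $\theta$. It is independent of $j$, because cyclic permutations of the coordinates commute with $s$. So $\widetilde R_j(\theta)$ is a rotation about $\e_j$ with cosine
\[
\Psi(\cos\theta):=\cos\theta-\eta(\theta)\sin\theta .
\]
Since $\eta(90^\circ)=0$, its sine is $\Psi(\sin\theta)$.

If $\cos\theta=\cos\alpha\cos\beta$, then $R_3(\alpha)R_2(\beta)=R_1(\phi)R_3(\theta)R_1(\phi')$ for some $\phi,\phi'$. Lift this identity and compare the top left entries. We find that $\Psi$ is multiplicative on $[-1,1]\cap F$. From $\cos^2+\sin^2=1$ we then get $\Psi(a)+\Psi(1-a)=1$ for $0\le a\le1$. Rescaling gives $\Psi(a)+\Psi(b)=\Psi(a+b)$ for $a,b\ge0$ with $a+b\le1$. So $a\mapsto\Psi(a)-a$ extends to a derivation $F\to Y$, which vanishes because $F$ is algebraic over $\Q$.

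Thus $\eta=0$, and $s$ commutes with the coordinate rotations, which generate $SO(3,F)$. Since $s(\e_1)=[\e_1]$, we get $s(u)=[u]$ for all $u\in S$. So $s$ is onto, and $B=0$.
\end{proof}

\section{Every algebraic curve has a dilate that can be domed}

Let $X$ be the complex of unit triangles with vertices in $V$, and let $M=C_1(X)/\partial C_2(X)\supset H_1(X)$. These are modules over the group ring $\Z[V]$, in which $e^p$ denotes translation by $p$. Let $I$ be the augmentation ideal. For an edge path $y$ starting at $0$, write $\delta(y)\in M$ for its class and $e^y$ for translation by its endpoint. Put
\[
\kappa(y,y')=(e^y-1)\delta(y')-(e^{y'}-1)\delta(y).
\]
For $u,v\in S$, the class $\kappa(u,v)$ is that of the parallelogram spanned by $u$ and $v$. The following identities are immediate, where $vw$ denotes concatenation:
\begin{gather}
\kappa(u,vw)=\kappa(u,v)+e^v\kappa(u,w),\label{eq:coc}\\
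(e^u-1)\kappa(v,w)+(e^v-1)\kappa(w,u)+(e^w-1)\kappa(u,v)=0.\label{eq:jac}
\end{gather}
If $v,w,v+w\in S$, then the paths $vw$, $wv$ and $v+w$ have the same class. Hence $\kappa(u,v)=0$ at level $\pm1$. It also vanishes at level $0$, since $0=1+(-1)$, and trivially at level $\pm2$.

Let $J$ be the radical of the ideal $(2)$ in the ring of real algebraic integers. Call a level \emph{good} if it lies in $\Z+J$.

\begin{lemma}\label{lem:root}
Let $u,v\in S$ have level $t$. There is an integer $n\ge1$, depending only on $t$, such that $e^{nu}\kappa(u,v)=\kappa(u,v)$. If $t$ is good, one can take $n=1$.
\end{lemma}

\begin{proof}
By \eqref{eq:coc} we may split $v$ as in \eqref{eq:hex}. So we may assume $|t|<\sqrt3$. In the good case we may also assume $t\in J$: first split off a vector of level $\pm1$ if necessary, and then use the density of $J$ in $\R$.

Let $\Gamma\subset V$ be the group of translations fixing $\kappa(u,v)$. Suppose $w\in S$ satisfies $\langle w,u\rangle=0$ and $\langle w,v\rangle=-1$. Expanding $v+w$ in both orders gives
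\[
\kappa(u,v+w)=\kappa(u,v)=e^w\kappa(u,v).
\]
So $w\in\Gamma$. Moreover, the reflection in $w^\perp$ fixes $u$ and sends $v$ to $v+w$, so it fixes $\kappa(u,v)$ and preserves $\Gamma$. That is, $\langle p,w\rangle w\in\Gamma$ for all $p\in\Gamma$. The same holds with $u$ and $v$ exchanged.

This applies to the four vectors
\[
w_\pm=\frac{tu-2v}{4-t^2}\pm h,\qquad w'_\pm=\frac{tv-2u}{4-t^2}\pm h,
\]
where $h$ is orthogonal to $u$ and $v$, and $h\cdot h=(3-t^2)/(4-t^2)$. Their levels are
\[
\langle w_\pm,w'_\pm\rangle=2-\frac1{2-t},\qquad \langle w_\pm,w'_\mp\rangle=-2+\frac1{2+t}.
\]
Put $\alpha=1/(2-t)$. By induction on the degree, $\Gamma$ contains $aw_\pm$ and $aw'_\pm$ for all $a\in\Z[\alpha]$. Since
\[
u=-t\,w_+-(1-t/2)\,w'_+-(1+t/2)\,w'_-,
\]
we have $nu\in\Gamma$ as soon as $nt/2\in\Z[\alpha]$. Such an $n$ exists because $\Q[\alpha]$ is a field.

If $t\in J$, divide a monic equation for $2-t$ by a power of $2-t$ to see that $t\in\Z[\alpha]$. Also $(2-t)^k=2\beta$ for some $k$ and some algebraic integer $\beta$. So $1/2=\beta\alpha^k$ is integral over $\Z[\alpha]$, and hence lies in $\Z[\alpha]$. Thus $n=1$ works.
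\end{proof}

Let $X_N$ be the complex of equilateral triangles of side $1/N$ in $V$. Subdivision gives maps $H_1(X_N)\to H_1(X_{NN'})$.

\begin{lemma}\label{lem:triv}
The following modules vanish:
\begin{enumerate}
\item[(a)] the direct limit of the groups $H_1(X_N;\Z)$;
\item[(b)] the localization of $H_1(X;\Q)$ at the augmentation ideal of $\Q[V]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathcal H$ be the module in question. A \emph{step} is a vector of rational length in case (a), and a unit vector in case (b). The classes $\kappa$ are defined for paths of steps, and satisfy the same identities as before.

\emph{The classes $\kappa(p,q)$, for steps $p,q$, generate $\mathcal H$.} Modulo these classes, consecutive steps of a curve may be interchanged. So the class of a closed curve depends only on the formal sum of its steps. By Theorem~\ref{thm:gl} this sum is zero in $W$. Hence it is a sum of triangle relations in case (a), and has a multiple that is such a sum in case (b).

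\emph{We have $\mathcal H=I\mathcal H$.} By \eqref{eq:coc}, modulo $I\mathcal H$ the map $\kappa$ is additive in each argument and kills triangles. By Theorem~\ref{thm:gl} it induces an alternating biadditive map on $V\times V$. For $u\in S$, the map $\kappa(u,\cdot)$ kills $u^\perp$, so $\kappa(u,v)=c_u(u\cdot v)$ for an additive function $c_u$. For $0<a<1$, complete $u$ to a triple $u,v,w\in S$ with all three inner products equal to $a$. Then $c_u(a)=-c_v(a)=c_w(a)=-c_u(a)$. Hence $c_u(a)=2c_u(a/2)=0$, and $\kappa$ vanishes modulo $I\mathcal H$.

\emph{We have $I^3\mathcal H=0$.} Let $n_p$ be the operator $e^p-1$ on $\mathcal H$. We claim that $n_p\kappa(p,q)=0$ for all steps $p,q$. In case (b) this follows from Lemma~\ref{lem:root}, since $1+e^p+\dots+e^{(n-1)p}$ is invertible. In case (a), write $p=au$ and $q=bv$ with $u,v\in S$. For every sufficiently divisible $N$, the class $\kappa(p,q)$ is a combination of translates of $\kappa(u/N,v/N)$. By Lemma~\ref{lem:root} applied to $X_N$, it is invariant under translation by $nu/N$. So it is invariant under all of $\Q u$, proving the claim.

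Multiplying \eqref{eq:jac} by $n_p$ now gives $n_p^2=0$ for every step $p$. If $p,q,p+q$ are steps of equal length, then $0=n_{p+q}^2=2n_pn_q$. This implies $n_pn_q=0$. In case (b) we divide by $2$, and in case (a) we use $n_pn_q=4n_{p/2}n_{q/2}$. For $u\in S$, the vectors $y\in V$ with $n_un_y=0$ therefore form a group containing the unit vectors of level $-1$. Taking differences, it contains $u^\perp$. If $u,v\in S$ are not parallel, then $u^\perp+v^\perp=V$, so $n_un_vn_y=0$ for all $y$. If they are parallel, then $n_un_v=0$. Since $S$ generates $V$, we get $I^3\mathcal H=0$.

Together these give $\mathcal H=I^3\mathcal H=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dil}]
By Lemma~\ref{lem:triv}(a), the class of $\gamma$ vanishes in $H_1(X_N;\Z)$ for some $N$.
\end{proof}

\section{Every balanced algebraic curve has a multiple that can be domed}

Let $\gamma$ be a balanced curve with vertices in $V$ and $p_1=0$. To finish the proof of Theorem~\ref{thm:main}, we must show that its class $[\gamma]$ vanishes in $M\otimes\Q$. It suffices to do so after localizing at each maximal ideal $\p\subset\Q[V]$. Lemma~\ref{lem:triv}(b) handles the augmentation ideal, so fix any other $\p$, and work in $(M\otimes\Q)_\p$.

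Let $\chi:V\to(\Q[V]/\p)^\times$ be the residue character, and let $U=\{u\in S:\chi(u)\neq1\}$. For $v\in U$, put $c_v=\delta(v)/(e^v-1)$. Fix $v_0\in U$, and put $d(v)=c_v-c_{v_0}$.

\begin{lemma}\label{lem:formula}
If $u,v\in U$ have good level, then $d(u)=d(v)$. Each $d(v)$ is annihilated by $\p$, and
\begin{equation}\label{eq:formula}
[\gamma]=\sum_{j\,:\,u_j\in U}\bigl(\chi(p_{j+1})-\chi(p_j)\bigr)\,d(u_j).
\end{equation}
If $d$ is not identically zero, then $V/\ker\chi$ is a torsion group.
\end{lemma}

\begin{proof}
Let $u\in S$ and $v\in U$ have good level. By Lemma~\ref{lem:root}, the unit $e^v-1$ kills $\kappa(u,v)$. So $\kappa(u,v)=0$, that is,
\begin{equation}\label{eq:cv}
\delta(u)=(e^u-1)c_v .
\end{equation}
This proves the first claim.

Let $v\in U$ with $v\ne\pm v_0$, and put $t=\langle v,v_0\rangle$. By \eqref{eq:cv}, translation by $w\in S$ fixes $d(v)$ if $w$ has good level with both $v$ and $v_0$. We claim that these $w$ span $V$ over $\Q$. They have the form $y\pm\mu h$, where $y$ lies in the plane of $v$ and $v_0$, and $h$ is a unit normal to it. The two levels of $y$ may be any small elements of $J$, so the vectors $y$ span the plane. Next choose an integer $m\ge1$ with $m(4-t^2)/4$ an algebraic integer. For a small algebraic integer $\beta\ge0$, take the levels to be $0$ and $\sqrt{(4-t^2)m\beta(2-m\beta)}\in J$. Then $\mu=1-m\beta$, and these numbers span $F$. This proves the claim.

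So $V$ acts on $d(v)$ through a torsion quotient. The rational group algebra of a torsion abelian group is a union of finite products of fields, so its local rings are fields. Hence $\p\,d(v)=0$. If $d(v)\neq0$, then $\chi$ factors through the same quotient.

Now put $\delta'(u)=\delta(u)-(e^u-1)c_{v_0}$. Since $\gamma$ is closed, $[\gamma]=\sum_je^{p_j}\delta'(u_j)$. By \eqref{eq:cv}, if $u$ has good level with some $v\in U$, then $\delta'(u)=(\chi(u)-1)d(v)$. For $u\in U$ we take $v=u$. It remains to see that $\delta'(u)=0$ when $u$ has good level with no vector of $U$. In that case $\chi$ is trivial on $u^\perp$, and $u=u'+u''$ with $u',u''\in S\setminus U$. Since $u^\perp+u'^\perp=V$, the vector $u'$ is orthogonal to a vector of $U$, and likewise for $u''$. So $\delta'(u')=\delta'(u'')=0$, and hence $\delta'(u)=0$.
\end{proof}

If $d$ is constant on the edges $u_j\in U$, then \eqref{eq:formula} telescopes to zero. \emph{From now on we assume that it is not.}

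We pass to the adeles. Choose $u_0\in S$ with $u_1-u_0\in S$, and consider the vectors $u_0$, $u_1-u_0$, $u_1,\dots,u_n$. Choose a finite set of primes that includes $2$, outside which these vectors have integral coordinates. Let $G$ be the algebraic group of unit quaternions, acting by rotations. Choose a number field $K\subset F$ with a complex place, such that these vectors lie in $K^3$ and in one orbit of $G(K)$, and such that $i\in K_\nu$ for all $\nu$ in the set $\Sigma$ of places above the chosen primes.

Let $\A$ be the ring of finite adeles of $K$. For $\nu\in\Sigma$, let $\Omega_\nu$ be the unit sphere in $K_\nu^3$. It is a single orbit of $G(K_\nu)\cong SL_2(K_\nu)$. Let $\Omega_0$ be the set of integral points in the adelic orbit of $u_1$ away from $\Sigma$, and put
\[
\Omega=\Omega_0\times\prod_{\nu\in\Sigma}\Omega_\nu\subset\A^3 .
\]
Since $K$ has a complex place, $G(K)$ is dense in $G(\A)$ by strong approximation \cite[Thm.~7.12]{PR}. Hence the $K$-points are dense in $\Omega$.

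By Lemma~\ref{lem:formula}, $\chi$ kills a lattice in $K^3$. So it extends to a locally constant character of $\A^3$, and on $\Omega$ it is a product $\chi_0\prod\chi_\nu$. Let $J_\nu=\pi_\nu O_\nu$ for $\nu\mid2$, and $J_\nu=O_\nu$ otherwise. Two $K$-points whose level lies in the open subgroup $\Z+\prod_\nu J_\nu$ of $\A$ have good level. Approximating by $K$-points, we extend $d$ to a locally constant function on $\{w\in\Omega:\chi(w)\ne1\}$, with
\begin{equation}\label{eq:adj}
d(w)=d(w')\qquad\text{whenever }\ \langle w,w'\rangle\in\Z+\textstyle\prod_\nu J_\nu .
\end{equation}

\begin{lemma}\label{lem:one}
There is one place $\nu\in\Sigma$ such that $\chi(w)=\chi_\nu(w_\nu)$ for all $w\in\Omega$, and $d(w)$ depends only on $w_\nu$. Moreover, $d(w)=d(w')$ whenever $\langle w_\nu,w'_\nu\rangle\in O_\nu$.
\end{lemma}

\begin{proof}
Make $\Omega_0$ a complete graph with loops. In $\Omega_\nu$, join two points if their level lies in $J_\nu$. The quadric $\Omega_\nu$ is doubly ruled, and points on a common line have level $2$. So each factor is a connected graph with loops. Join two points of a product if they are joined in every factor. By \eqref{eq:adj}, $d$ is constant on the components of the subgraph $\{\chi\ne1\}$ of $\Omega$. So this subgraph is disconnected.

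Suppose $\Omega=\Omega'\times\Omega''$, with the corresponding characters $\chi'$ and $\chi''$ both nonconstant. For an edge $\{a,b\}$ of $\Omega'$ with $\chi'(a)\ne\chi'(b)$, the part of the strip $\{a,b\}\times\Omega''$ where $\chi\ne1$ is connected, because it maps onto $\Omega''$. The same holds for strips in the other direction, and any two strips in different directions share a point with $\chi\neq1$. Every point with $\chi\neq1$ reaches a strip by moving in $\Omega'$ until $\chi'$ is about to change. So $\{\chi\ne1\}$ is connected, a contradiction.

Hence the character is nonconstant on only one factor. This factor is not $\Omega_0$, which is complete, so it is some $\Omega_\nu$. On the other factors the character equals $1$, since they contain $u_0$, $u_1-u_0$ and $u_1$. They are connected, so $d$ depends only on $w_\nu$. Regard $d$ as a function on the part of $\Omega_\nu$ where $\chi_\nu\neq1$. Using the pair $u_1,u_0$ in the other factors, \eqref{eq:adj} shows that $d(w)=d(w')$ if $w,w'\in\Omega_\nu$ have level in $J_\nu$ or in $1+J_\nu$. This finishes the proof for odd $\nu$.

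Let $\nu\mid2$, and let $w,w'$ have level in $O_\nu^\times$. In suitable coordinates with form $x^2+yz$, we have $w=(1,1,0)$ and $w'=(1,0,z_0)$, where $z_0=\langle w,w'\rangle-2$ is a unit. Consider the points $(1,y,0)$ and $(1,0,z)$ with $y,z\in O_\nu$. Within each family all levels equal $2$, and between the families the level is $2+yz$. If $\chi_\nu(1,0,0)\ne1$, we are done. Otherwise $\psi(y)=\chi_\nu(1,y,0)$ and $\psi'(z)=\chi_\nu(1,0,z)$ are nontrivial characters of $O_\nu$. We need $y,z$ with $\psi(y)\ne1$, $\psi'(z)\neq1$ and $yz\equiv0$ or $1$ modulo $\pi_\nu$.

This is clear if either character is nontrivial on $\pi_\nu O_\nu$. If not, both are $\pm1$-valued characters of the residue field $\mathbb F_q$. The number of $y\in\mathbb F_q^\times$ with $\psi(y)=\psi'(1/y)=-1$ is then
\[
\frac14\Bigl(q+1+\sum_{y\ne0}\psi(y)\psi'(1/y)\Bigr)\ge\frac{q+1-2\sqrt q}4>0 .\qedhere
\]
\end{proof}

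\begin{proof}[Proof of Theorem \ref{thm:main}]
Necessity is Lemma~\ref{lem:nec}. For sufficiency, it remains to show that the sum \eqref{eq:formula} vanishes. Let $\nu$ be as in Lemma~\ref{lem:one}, and note that $\chi(p_j)=\chi_\nu(p_j)$ for all $j$. Choose coordinates on $K_\nu^3$ with form $x^2+yz$, and identify
\[
(x,y,z)\quad\text{with}\quad\begin{pmatrix}x&y\\z&-x\end{pmatrix}.
\]
Then $u^2=1$ for $u\in\Omega_\nu$, and $\langle u,v\rangle=\operatorname{tr}(uv)$.

The Bruhat--Tits tree has as vertices the homothety classes of lattices in $K_\nu^2$, see \cite[Ch.~II, \S1]{Ser}. The lattices stable under $u\in\Omega_\nu$ form a nonempty subtree $T_u$. If $T_u$ meets $T_v$, then $\langle u,v\rangle\in O_\nu$. Call an edge of the tree \emph{dead} if $\chi_\nu(u)=1$ for all $u$ such that $T_u$ contains it. Deleting the dead edges leaves a forest. If $\chi_\nu(u)\ne1$, then $T_u$ lies in one component of this forest. By Lemma~\ref{lem:one}, $d(u)$ depends only on that component: along a path of edges that are not dead, choose for each edge a vector with $\chi_\nu\ne1$ whose subtree contains it.

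Fix a dead edge and one of its two sides. After conjugating by $GL_2(K_\nu)$, the edge joins $O_\nu^2$ to $O_\nu\oplus\pi_\nu O_\nu$, and the chosen side contains the second vertex. Embed $K_\nu$ in $\C$ over $K$ and extend its absolute value. Together with the new coordinates, this gives a frame. The subtree $T_u$ contains our edge exactly when $u\in L$. This includes the unit vectors
\[
(1,y,0),\qquad(1,0,z),\qquad(x,1,1-x^2),
\]
for $y\in O_\nu$, $z\in\pi_\nu O_\nu$ and $x\in1+\pi_\nu O_\nu$. These generate $\Lambda\cap K_\nu^3$, so $\chi_\nu$ is trivial on that group.

Moreover, $T_u$ lies on the chosen side exactly when $u$ is steep. Indeed, if $u$ has integral entries, then $T_u$ contains $O_\nu^2$ and $u$ is not steep. Otherwise, rescale $u$ to a primitive integral matrix, whose reduction is then nilpotent. The first step from $O_\nu^2$ towards the stable lattice $O_\nu^2+uO_\nu^2$ is given by the image line of this reduction. That line is the first coordinate axis exactly when $u$ is steep.

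We may therefore apply $\chi_\nu$ to the balancing condition \eqref{eq:bal}. It shows that the coefficients $\chi(p_{j+1})-\chi(p_j)$ add up to zero over the edges $u_j\in U$ whose subtrees lie on the chosen side. They also add up to zero over all $u_j\in U$. The complement of a component of the forest is a disjoint union of sides of dead edges, so the coefficients add up to zero over each component. Since $d$ is constant on components, \eqref{eq:formula} gives $[\gamma]=0$.
\end{proof}

\section{Final remarks}

\subsection{}\label{sub-dec}
The field $K$ and the set $\Sigma$ in Section~5 depend only on $\gamma$. For $\nu\in\Sigma$, condition \eqref{eq:bal} is automatic at an edge of the tree unless that edge separates two of the subtrees $T_{u_j}$. There are finitely many such edges, and they can be computed. So it is decidable whether some multiple of a given algebraic curve has an oriented dome. The proofs give no explicit bounds on $k$, on $N$, or on the genus. In particular, we do not know whether the surface in Theorem~\ref{thm:dil} can always be a disk.

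\subsection{}\label{sub-tor}
By Theorem~\ref{thm:main}, the classes of balanced algebraic curves form exactly the torsion subgroup of $H_1(X;\Z)$. What remains of Question~\ref{q} for oriented domes is whether this subgroup is zero. If it is, then an algebraic curve has an oriented dome if and only if it is balanced. Our proof uses characteristic zero in several places, notably in Lemmas~\ref{lem:seed} and~\ref{lem:plane}. Note that if $k\gamma$ has an oriented dome with $k$ odd, then $\gamma$ itself has a dome, possibly non-orientable.

\subsection{}
Theorem~\ref{thm:gl} is false with $\R$ in place of $F$. For derivations $D_1,D_2$ of $\R$, the odd function $u\mapsto\det(u,D_1u,D_2u)$ sums to zero on equilateral triples, because a triangle is infinitesimally rigid. It vanishes on the coordinate planes, whose unit vectors generate $\R^3$, but for suitable $D_1,D_2$ it is not identically zero. This function is an algebraic form of the symplectic obstruction in \cite{AK,Mir}. A version of Theorem~\ref{thm:main} for all integral curves would have to take such invariants into account.

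\end{document}
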